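\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pt}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\te}{\theta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Lagrangian Approach to the Magnification Law\\ of Self-Organizing Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the magnification law predicted by Ritter and Schulten, Ritter, and Dersch and Tavan for Kohonen's algorithm in one dimension: for stimuli with a positive $C^1$ density $\rho$, the ordered weights distribute themselves like an explicit power of $\rho$. The result holds for the stochastic algorithm itself, as soon as the gain and the relative width of the neighborhood are small, with no relation between the two. For $C^2$ densities we also obtain a continuum limit that is uniform in time, and almost sure convergence of large networks to a unique equilibrium without log-concavity.
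\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{The Kohonen algorithm}

The self-organizing map \cite{K} approximates a probability distribution by $N$ points, called weights, which are attached to the units of a lattice. Each new sample attracts the closest weight together with its neighbors in the lattice. The algorithm was introduced as a model for the formation of cortical maps, and it is widely used in data analysis. We refer to \cite{CFP} for a survey of its mathematical theory.

We work in the classical one-dimensional setting. Let $\rho$ be a positive probability density on $[0,1]$. The \emph{neighborhood function} $h:\bz\to[0,1]$ is even, nonincreasing on $\mathbb N$ and finitely supported, with $h(0)>0$. We denote by $R\ge1$ the first positive integer with $h(R)=0$. (Gaussian neighborhoods are covered by Remark \ref{rem:gauss}.) For $x$ in the set of ordered states
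$$
S:=\{x\in\br^N:\ 0\le x_1\le\dots\le x_N\le1\},
$$
put $m_j:=(x_j+x_{j+1})/2$ for $1\le j<N$, $m_j:=0$ for $j\le0$, and $m_j:=1$ for $j\ge N$. The \emph{winner} $I(x,\xi)$ is the index $I$ such that $\xi\in[m_{I-1},m_I)$. Given independent samples $\xi_t$ with density $\rho$ and deterministic gains $0<\e_t\le\e\le1$, the algorithm is
\begin{equation}\label{eq:som}
x_i(t+1)=x_i(t)+\e_t\,h\bigl(i-I(x(t),\xi_t)\bigr)\bigl(\xi_t-x_i(t)\bigr),\qquad x(0)\in S.
\end{equation}
It leaves $S$ invariant. Its \emph{equilibria} are the zeros in $S$ of the mean field
$$
V_i(x):=\int_0^1h\bigl(i-I(x,\xi)\bigr)(\xi-x_i)\rho(\xi)\,d\xi .
$$

\subsection*{The magnification problem}

The problem is to identify the limit of
$$
\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{x_i(t)}
$$
for $t$ and $N$ large. In 1986 Ritter and Schulten \cite{RS} predicted a density proportional to $\rho^{2/3}$ for wide neighborhoods. Ritter \cite{R} and Dersch and Tavan \cite{DT} refined the prediction to
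\begin{equation}\label{eq:alpha}
\gamma\rho^\alpha\,dx,\qquad
\alpha:=\frac{\sum_k(1+12k^2)h(k)}{3\sum_k(1+6k^2)h(k)}\in\Bigl[\frac13,\frac23\Bigr),\qquad
\frac1\gamma:=\int_0^1\rho^\alpha .
\end{equation}
For the step function with $n$ neighbors on each side this is Ritter's exponent $\frac23-\frac{1}{3n^2+3(n+1)^2}$.

These derivations postulate that the weights sample a smooth function of the index, and then expand the equation $V=0$. The survey \cite[Section 4]{CFP} speaks only of a ``possible limit'' and does not accept the law as established. To our knowledge, no proof has been given since for any $R\ge2$. When $R=1$, the field $-2V$ is the gradient of the quantization error, whose minimizers are distributed like $\rho^{1/3}$ \cite[Theorem 7.5]{GL}. In the presence of neighbors there is in general no potential \cite{EOS}, so this variational route is closed.

The rigorous theory with neighbors concerns fixed $N$. Ordering in finite time for constant gain was proved in \cite{CF,BP}. Sadeghi \cite{S} and Bena\"im, Fort and Pag\`es \cite{BFP} used the fact that $\dot x=V(x)$ is cooperative to study almost sure convergence. In \cite{BFP} the equilibrium is shown to be unique under a log-concavity assumption on $\rho$.

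\subsection*{A Lagrangian approach}

Our starting point is the work of Caglioti, Golse and Iacobelli \cite{CGI} on the gradient flow of the quantization error. They write $x_i\approx X(s,i/N)$, rescale time by $N^3$, and obtain a parabolic equation for $X$. They also observe that, once the density of points is divided by its expected limit, constants are solutions and can be used in a comparison principle. For $\rho$ close to $1$ in $C^2$ and well-prepared data, they prove that the discrete and continuous flows stay close for all times.

The parametrization and the comparison principle do not need a potential. Define
\begin{equation}\label{eq:D}
D:=\frac1{4N^3}\sum_k(1+6k^2)h(k),\qquad s_t:=D\sum_{r<t}\e_r .
\end{equation}
In the time $s$, the formal limit of \eqref{eq:som} is
$$
\pt_sX=\rho(X)X'X''+\alpha\rho'(X)(X')^3,
$$
where primes on $X$ denote derivatives in the index variable $\te\in[0,1]$. Dividing the density of points by $\gamma\rho^\alpha$ amounts to setting
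$$
Y:=G(X),\qquad G(x):=\gamma\int_0^x\rho^\alpha .
$$
The equation becomes
\begin{equation}\label{eq:Y}
\pt_sY=a(Y)\,Y'Y'',\qquad Y(s,0)=0,\quad Y(s,1)=1,
\end{equation}
where $a(G(x)):=\rho(x)/G'(x)$. All affine functions solve the differential equation, and the law \eqref{eq:alpha} corresponds to $Y=\te$.

For equilibria, comparison with small concave perturbations of affine functions is enough, as for monotone numerical schemes \cite{BS}. The main difficulty lies in the stochastic dynamics. Two ordered trajectories of \eqref{eq:som} need not remain ordered with respect to each other. Moreover, a touching argument needs the weights to be known to precision $N^{-2}$, while a single jump is typically of size $\e/N$. We therefore replace the maximum by an exponential sum, a device borrowed from elliptic equations with natural growth \cite{BMP}. Its drift can be controlled because of a summation identity (Lemma \ref{lem:sum}), which plays the role of integration by parts. No a priori bound on the gaps $x_{i+1}-x_i$ is needed.

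\subsection*{Statement of the results}

For $\rho\in C^1([0,1])$ we set
$$
\omega(r):=r+\sup_{|x-x'|\le r}|\rho'(x)-\rho'(x')|,
$$
so that $\omega(r)\le Cr$ when $\rho\in C^2$. We denote by $MK_1$ the Monge--Kantorovich distance of order one.

\begin{thm}\label{thm:main1}
Let $\rho\in C^1([0,1])$ be positive and let $\eta:=\sqrt\e+\omega(R/N)$. There exist $c,C>0$, depending only on $\rho$, such that for all $N$, $h$, $x(0)\in S$ and $t\ge0$,
$$
\frac1N\sum_{i=1}^N\E\exp\biggl(\frac c\eta\Bigl(\Bigl|G(x_i(t))-\frac iN\Bigr|-2e^{-cs_t}\Bigr)_+\biggr)\le C.
$$
In particular
\begin{equation}\label{eq:MK}
\E\,MK_1(\mu^N_t,\gamma\rho^\alpha dx)\le C\Bigl(e^{-cs_t}+\sqrt\e+\omega(R/N)\Bigr).
\end{equation}
\end{thm}

Thus \eqref{eq:alpha} holds whenever $s_t\to\infty$, $\e\to0$ and $R/N\to0$, in any order or simultaneously. If also $\sum k^2h(k)/\sum h(k)\to\infty$, we obtain the exponent $2/3$ of Ritter and Schulten.

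For constant gain and one neighbor on each side, the weights become increasing or decreasing after an almost surely finite time \cite{CF,BP}, \cite[Theorem 1]{CFP}. The two cases differ by a relabeling. By the strong Markov property, the upper limit of the left-hand side of \eqref{eq:MK} as $t\to\infty$ is then at most $C\eta$ for disordered initial data as well.

The second result describes the whole evolution.

\begin{thm}\label{thm:main2}
Let $\rho\in C^2([0,1])$ be positive. Let $Y_0\in C^4([0,1])$ satisfy $Y_0(0)=0$, $Y_0(1)=1$, $Y_0'>0$ and $Y_0''(0)=Y_0''(1)=0$, and let $Y$ solve \eqref{eq:Y} with initial datum $Y_0$. Set
$$
\eta:=\sqrt\e+\frac RN+\max_i\bigl|G(x_i(0))-Y_0(i/N)\bigr| .
$$
There exist $c,C>0$, depending only on $\rho$ and $Y_0$, such that
$$
\frac1N\sum_{i=1}^N\E\exp\Bigl(\frac c\eta\bigl|G(x_i(t))-Y(s_t,i/N)\bigr|\Bigr)\le C\qquad\text{for all }t\ge0 .
$$
\end{thm}

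The last result concerns the equilibria and almost sure behavior.

\begin{thm}\label{thm:main3}
Let $\rho\in C^1([0,1])$ be positive, and assume $\sum\e_t=\infty$ and $\sum\e_t^2<\infty$.
\begin{enumerate}
\item[(i)] Equilibria exist. Every equilibrium $x$, and almost surely every limit point $x$ of $x(t)$, satisfies
\begin{equation}\label{eq:sup}
\max_i|G(x_i)-i/N|\le C\,\omega(R/N),
\end{equation}
where $C$ depends only on $\rho$.
\item[(ii)] If $\rho\in C^2([0,1])$, there is $N_0=N_0(\rho,h)$ such that for $N\ge N_0$ the equilibrium is unique and $x(t)$ converges to it almost surely.
\end{enumerate}
\end{thm}

For $C^2$ densities the order $R/N$ in \eqref{eq:sup} is optimal. Indeed, if $\rho\equiv1$, $h=\mathbf 1_{\{|k|<R\}}$ and $R<N$, then $V_1=0$ gives $x_1\ge x_R/2$, so the left-hand side is at least $(R-2)/(3N)$. The assumption $\rho\in C^1$ in (i) cannot be replaced by H\"older continuity of any order less than one, as we show in Appendix \ref{app}. We do not claim that the term $\sqrt\e$ is optimal, and we do not treat densities that vanish.

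Section \ref{sec:prel} collects the basic properties of the discrete and continuous dynamics. In Section \ref{sec:comp} we prove a comparison principle for \eqref{eq:som} and deduce Theorems \ref{thm:main1} and \ref{thm:main2}. Theorem \ref{thm:main3} is proved in Section \ref{sec:eq}.

\section{Preliminary results}\label{sec:prel}

We extend $\rho$ to a $C^1$ function on $\br$, bounded between positive constants, whose derivative is bounded and has modulus of continuity $C\omega$. Then $G$ is a $C^2$ diffeomorphism of $\br$. The functions $\rho$, $G'$, $a$ and
$$
b:=(G')^2/\rho
$$
are Lipschitz and bounded between positive constants, uniformly for $\alpha\in[\frac13,\frac23]$. We write $\delta:=R/N$ and note that $\delta\le\omega(\delta)$ and $\omega(Cr)\le(C+1)\omega(r)$.

\subsection{The discrete dynamics}\label{sec:disc}

One iteration multiplies $x_i-\xi$ by $1-\e_th(i-I)$. This factor is nonnegative and nondecreasing in $|i-I|$. Since $x_i\le\xi$ for $i<I$ and $x_i\ge\xi$ for $i>I$, the set $S$ is invariant.

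For $0\le n<R$ let
$$
w_n:=h(n)-h(n+1)\ge0,\qquad p_n:=n+\tfrac12 .
$$
Then $h(k)=\sum_nw_n\mathbf 1_{\{|k|\le n\}}$, and therefore
\begin{equation}\label{eq:V}
V_i(x)=\sum_nw_n\int_{m_{i-n-1}}^{m_{i+n}}(\xi-x_i)\rho(\xi)\,d\xi .
\end{equation}
Summing $1+6k^2$ and $1+12k^2$ over $|k|\le n$, we also find
\begin{equation}\label{eq:moments}
N^3D=\sum_nw_np_n\bigl(p_n^2+\tfrac14\bigr),\qquad \alpha N^3D=\frac23\sum_nw_np_n^3 .
\end{equation}
In particular $\sum_nw_n(p_n/N)^3\le D\le\delta^3$.

Since $m_{i-n-1}\le x_i\le m_{i+n}$, formula \eqref{eq:V} shows that $V$ is $C^1$ on $S$ with $\pt V_i/\pt x_j\ge0$ for $j\ne i$. This is the cooperativity of \cite{S,BFP}. For $0<\tau\le1$ the map $T:=\mathrm{id}+\tau V$ is the mean of one iteration, so it sends the convex set $S$ into itself. For small $\tau$ its Jacobian has nonnegative entries. Hence $T$ preserves the componentwise order, and so does the semiflow of $\dot x=V(x)$ on $S$, which is a limit of iterates of such maps. These facts only require $\rho$ to be continuous.

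We now split each integral in \eqref{eq:V} at $x_i$. A \emph{half-window} is a triple $\ka=(i,n,\pm)$. We always associate with it the indices $j:=i\pm n$ and $k:=i\pm(n+1)$, and the difference operator
$$
\nabla_\ka v:=\frac{v_j+v_k}2-v_i .
$$

\begin{lem}\label{lem:sum}
Let $(v_i)_{i\in\bz}$ be nondecreasing and let $(\Psi_i)_{i\in\bz}$ be finitely supported. Then, for every $n$,
$$
\sum_{i\in\bz}\sum_\pm|\nabla_\ka v|\,\nabla_\ka\Psi=0 .
$$
\end{lem}

\begin{proof}
Let $\nabla_\pm$ be the convolution operators $v\mapsto(\nabla_{(i,n,\pm)}v)_i$. They commute and are adjoint to each other. Since $\pm\nabla_\pm v\ge0$, the sum equals
$$
\langle\nabla_+v,\nabla_+\Psi\rangle-\langle\nabla_-v,\nabla_-\Psi\rangle
=\langle v,(\nabla_-\nabla_+-\nabla_+\nabla_-)\Psi\rangle=0 .\qedhere
$$
\end{proof}

For real numbers $y=G(x)$, $y'=G(x')$ and $y''=G(x'')$, define
$$
F(y;y',y''):=b(x)\int_x^{(x'+x'')/2}|\xi-x|\,\rho(\xi)\,d\xi .
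$$
This function is nondecreasing in $y'$ and $y''$. Given $x\in S$, we put $y_i:=G(x_i)$ for $1\le i\le N$, $y_i:=0$ for $i\le0$, and $F_\ka:=F(y_i;y_j,y_k)$. By \eqref{eq:V},
\begin{equation}\label{eq:VF}
b(x_i)V_i(x)\le\sum_{n,\pm}w_nF_\ka\qquad\text{for }1\le i\le N-R,
\end{equation}
with equality if $i>R$. Indeed, the convention for $i\le0$ can only shorten the part of a window to the left of $x_i$.

\begin{lem}\label{lem:F}
Let $y'$ and $y''$ lie on the same side of $y$, and set $u:=\frac{y'+y''}2-y$. Then
$$
F=\frac{u|u|}2\,e^{O(|u|)},\qquad \frac{\pt F}{\pt y'}=\frac{|u|}2\,e^{O(|u|)},\qquad \frac{\pt F}{\pt y''}=\frac{|u|}2\,e^{O(|u|)},
$$
with constants depending only on $\rho$.
\end{lem}

\begin{proof}
The points $x$, $x'$, $x''$ and $m:=(x'+x'')/2$ lie in an interval of length $C|u|$, on which $\rho$ and $G'$ vary by a factor $e^{O(|u|)}$. Since $x'-x$ and $x''-x$ have the same sign, $m-x=ue^{O(|u|)}/G'(x)$. The claims follow from the definition of $F$ and from $\pt F/\pt y'=b(x)|m-x|\rho(m)/(2G'(x'))$.
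\end{proof}

\subsection{From the discrete to the continuous dynamics}

Smooth profiles will be sampled on the grid
$$
\te_i:=\frac{i+R}{N+R},\qquad -R\le i\le N,
$$
and we write $\vp_i:=\vp(\te_i)$. Notice that $0\le\te_i-i/N\le\delta$ for $1\le i\le N$, and that $\te_i\ge1-\delta$ for $i>N-R$. The next lemma is the computation of \cite{R,DT}, applied to a test profile and with a remainder that is uniform in $h$. For $R=1$ compare \cite[Lemma 4.1]{CGI}.

\begin{lem}\label{lem:taylor}
Let $\omega(\delta)\le\eta\le1$. Let $\vp\in C^2([0,1])$ be nondecreasing, with $|\vp'|+|\vp''|\le L$ and $|\vp''(\te)-\vp''(\bar\te)|\le L\eta$ for $|\te-\bar\te|\le\delta$. Then, for $1\le i\le N-R$ and all $z\in\br$,
$$
\sum_{n,\pm}w_nF(\vp_i+z;\vp_j+z,\vp_k+z)=D\bigl(\vp'\vp''(\te_i)+O(\eta)\bigr),
$$
with a constant depending only on $\rho$ and $L$.
\end{lem}

\begin{proof}
Let $X:=G^{-1}(\vp+z)$. The functions $X'$ and $X''$ are bounded, and $X''$ varies by $O(\eta)$ on intervals of length $\delta$. With $\nu:=1/(N+R)$ and $p=p_n$, Taylor's formula at $\te_i$ gives
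$$
u_\pm:=\nabla_\ka X=\pm p\nu X'+\tfrac12\bigl(p^2+\tfrac14\bigr)\nu^2X''+O(p^2\nu^2\eta),
$$
and $\pm u_\pm\ge0$. We evaluate $\rho$, $\rho'$ and $b$ at $X(\te_i)$. The two terms of index $n$ add up to $b$ times
\begin{multline*}
\frac\rho2(u_+^2-u_-^2)+\frac{\rho'}3(u_+^3-u_-^3)+O(p^3\nu^3\eta)\\
=\nu^3\Bigl(p\bigl(p^2+\tfrac14\bigr)\rho X'X''+\tfrac23p^3\rho'(X')^3+O(p^3\eta)\Bigr).
\end{multline*}
By \eqref{eq:moments} and $N\nu=1+O(\delta)$, the full sum is $Db\bigl(\rho X'X''+\alpha\rho'(X')^3\bigr)+O(D\eta)$. Since $G''=\alpha G'\rho'/\rho$, the main term equals $D\vp'\vp''$.
\end{proof}

\subsection{The continuous dynamics}

\begin{prop}\label{prop:pde}
Under the assumptions of Theorem \ref{thm:main2}, problem \eqref{eq:Y} has a unique global classical solution. It satisfies
$$
\min Y_0'\le Y'\le\max Y_0',\qquad |Y''(s,\te)|\le Ce^{-cs},
$$
and $Y'$, $Y''$ are $C$-Lipschitz for the distance $|\te-\bar\te|+|s-\bar s|^{1/2}$. The constants $c,C>0$ depend only on $\rho$ and $Y_0$.
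\end{prop}

\begin{proof}
Only the values of $a$ on $[0,1]$ matter, so we may assume $a\in C^2(\br)$. Let $\chi$ be smooth, positive, locally constant outside a compact set, and equal to the identity on $[\min Y_0',\max Y_0']$. The equation $\pt_sY=a(Y)\chi(Y')Y''$ is uniformly parabolic in one space variable, and the data satisfy the compatibility conditions of order one. By \cite[Chapter VI, \S5 and Chapter IV, \S5]{LSU} it has a unique global classical solution, which on bounded time intervals is of parabolic H\"older class $C^{3+\sigma}$ for some $\sigma>0$.

The function $u:=Y'$ solves $\pt_su=(Au')'$ with $A:=a(Y)\chi(u)$, and $Au'=\pt_sY=0$ at $\te=0,1$. Hence $\int(u-c)_\pm^2\,d\te$ is nonincreasing for every constant $c$. This is the Lagrangian form of \cite[Lemma 2.1]{CGI}. It gives the bounds on $Y'$, so that $\chi(Y')=Y'$. The same argument applies to any classical solution of \eqref{eq:Y} for as long as $Y'>0$, which gives uniqueness.

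The De Giorgi--Nash estimate \cite[Chapter III, \S10]{LSU}, applied after even reflection, bounds $u$ in a H\"older space uniformly in time. Two applications of the Schauder estimates on time intervals of unit length then bound $Y$ in $C^{3+\sigma}$ uniformly in time, for some $\sigma>0$. Finally $\int u\,d\te=1$, so Poincar\'e's inequality gives
$$
\frac d{ds}\int_0^1(u-1)^2=-2\int_0^1A\,(u')^2\le-c\int_0^1(u-1)^2 .
$$
Interpolating with the bound on $u''$, we obtain the exponential decay of $\|Y''\|_\infty$.
\end{proof}

\section{A comparison principle for the algorithm}\label{sec:comp}

The following proposition says that the algorithm stays below strict supersolutions of \eqref{eq:Y}, up to an error with exponential tails.

\begin{prop}\label{prop:comp}
Let $L\ge1$. There exist $M\ge1$ and $\eta_0,c,C>0$, depending only on $\rho$ and $L$, with the following property. Let $\sqrt\e+\omega(\delta)\le\eta\le\eta_0$, and let $\lambda:[0,\infty)\to[0,L]$ be continuous with $\int_0^\infty\lambda\le L$. Let $\vp(s,\te)$ be $C^1$ in $s\ge0$ and $C^2$ in $\te\in[0,1]$, and assume that:
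\begin{enumerate}
\item[(a)] $\vp'\ge0$ and $|\pt_s\vp|+|\vp'|+|\vp''|\le L$; moreover $\vp'$ and $\vp''$ vary by at most $L\eta$ when $s$ varies by at most $\delta^2$ and $\te$ by at most $\delta$;
\item[(b)] $\vp(s,0)\ge0$ and $\vp(s,1-\delta)\ge1$;
\item[(c)] $\pt_s\vp+\lambda(s)v\ge a(\vp+v)\,(\vp'\vp''+M\eta)$ for all $v\ge0$.
\end{enumerate}
If $G(x_i(0))\le\vp(0,\te_i)$ for all $i$, then
$$
\frac1N\sum_{i=1}^N\E\exp\Bigl(\frac c\eta\bigl(G(x_i(t))-\vp(s_t,\te_i)\bigr)_+\Bigr)\le C\qquad\text{for all }t\ge0 .
$$
\end{prop}

Until the end of its proof, constants depend only on $\rho$ and $L$, and $\eta_0$ is decreased when needed. Set
$$
\La(s):=\frac1\eta\exp\Bigl(-\int_0^s\lambda\Bigr),\qquad \psi(z):=e^{\La z_+}-1,\qquad\Psi(z):=\int_0^z\psi .
$$
Then $\e\La\le\eta$ and $1/\La\le e^L\eta\le1$. The function $\Psi$ is convex, and
\begin{equation}\label{eq:psi}
\psi(z+r)\ge e^{\La r}\psi(z)\qquad\text{for all }z\in\br,\ r\ge0 .
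\end{equation}
For $x\in S$ let $z_i:=y_i-\vp(s,\te_i)$, $1-R\le i\le N$. By (b),
\begin{equation}\label{eq:bdry}
z_i\le1\ \text{ for all }i,\qquad z_i\le0\ \text{ unless }1\le i\le N-R .
\end{equation}
Our Lyapunov function is
$$
\Phi(s,x):=\sum_{i=1}^{N-R}B_i(s,x_i),\qquad B_i(s,x_i):=\int_{\vp_i}^{G(x_i)}\frac{\psi(y-\vp_i)}{a(y)}\,dy .
$$
Notice that $c\Psi(z_i)\le B_i\le C\Psi(z_i)$ and $\pt B_i/\pt x_i=b(x_i)\psi(z_i)$.

\subsection{The estimate for one iteration}

In this subsection $s$ is fixed. Let $\hat x$ be obtained from $x\in S$ by one iteration with gain $\e_t$. For a half-window with $1\le i\le N-R$, set
$$
A_\ka:=\frac{|\nabla_\ka y|+|\nabla_\ka\vp|}2,\qquad \bar F_\ka:=F(\vp_i+z_i;\vp_j+z_i,\vp_k+z_i).
$$
Since $|\nabla_\ka\vp|\le Lp_n/N\le L\eta_0$, we have $A_\ka\le1$.

\begin{lem}\label{lem:jump}
There is $C_1$, depending only on $\rho$, such that for $1\le i\le N-R$
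$$
\E B_i(s,\hat x_i)-B_i(s,x_i)\le\e_t\sum_{n,\pm}w_n\,q_\ka F_\ka,\qquad
q_\ka:=\int_0^1\psi(z_i\pm rC_1\e A_\ka)\,dr .
$$
\end{lem}

\begin{proof}
We have
$$
B_i(\hat x_i)-B_i(x_i)=\e_t\,h(i-I)(\xi-x_i)\int_0^1\pt_xB_i\bigl(x_i+r(\hat x_i-x_i)\bigr)\,dr .
$$
We expand the factor $h(i-I)$ as in \eqref{eq:V}, integrate against $\rho(\xi)\,d\xi$, and split each window at $x_i$. The integrand is nonpositive for $\xi<x_i$, so we may shorten the left parts as in \eqref{eq:VF}. On the interval which then corresponds to $\ka$ we have $|\hat x_i-x_i|\le C\e A_\ka$. By \eqref{eq:psi} and $\La\ge1$, for $\sigma\ge0$,
\begin{align*}
\pt_xB_i(x_i+\sigma)&\le b(x_i)e^{C\sigma}\psi(z_i+C\sigma)\le b(x_i)\psi(z_i+2C\sigma),\\
\pt_xB_i(x_i-\sigma)&\ge b(x_i)e^{-C\sigma}\psi(z_i-C\sigma)\ge b(x_i)\psi(z_i-2C\sigma).
\end{align*}
Thus the integral in $r$ is at most $b(x_i)q_\ka$ when $\xi>x_i$, and at least $b(x_i)q_\ka$ when $\xi<x_i$. The lemma follows from the definition of $F$.
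\end{proof}

The next inequality is the main step. It holds whatever the size of the gaps.

\begin{lem}\label{lem:key}
For every half-window with $1\le i\le N-R$,
$$
q_\ka F_\ka\le\psi(z_i)\bar F_\ka+A_\ka\nabla_\ka\Psi(z)+C\eta\Bigl(\frac{p_n}N\Bigr)^2\Bigl(A_\ka+\frac{p_n}N\psi(z_i)\Bigr),
$$
where $\Psi(z)$ denotes the sequence $(\Psi(z_l))_l$.
\end{lem}

\begin{proof}
We drop the index $\ka$ and write $\psi_i:=\psi(z_i)$ and $\tau:=C_1\e A$. We have $\tau\le\La\tau\le C_1\eta A\le A$. Since $1+\psi(z)=e^{\La z_+}$,
\begin{equation}\label{eq:q}
e^{-\La\tau}(1+q)\le1+\psi_i\le e^{\La\tau}(1+q).
\end{equation}
Let $K\ge2L$ be a constant, to be fixed in the second case.

\medskip
\emph{Short half-windows: $A\le Kp_n/N$.}
By Lemma \ref{lem:F} and \eqref{eq:q},
$$
qF\le\psi_iF+C\eta A^3(1+\psi_i).
$$
We join $(\vp_j+z_i,\vp_k+z_i)$ to $(y_j,y_k)$ by a segment. Along it both arguments stay on the same side of $y_i$, and the quantity $|u|$ of Lemma \ref{lem:F} is affine with mean $A$. Hence
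$$
F-\bar F=\frac A2\sum_{l\in\{j,k\}}r_l\,(z_l-z_i),\qquad r_l=e^{O(A)} .
$$
For all $r>0$ and $d\in\br$ we have
$$
rd-\frac{e^{\La d}-1}\La\le\frac{r\log r-r+1}\La\le\frac{(r-1)^2}\La,\qquad
\psi_i\,\frac{e^{\La d}-1}\La\le\Psi(z_i+d)-\Psi(z_i).
$$
The first inequality is obtained by maximizing in $d$, and the last follows from \eqref{eq:psi} for either sign of $d$. Therefore
$$
\psi_i(F-\bar F)\le A\nabla\Psi(z)+C\eta A^3\psi_i,
$$
and the claim follows in this case.

\medskip
\emph{Long half-windows: $A>Kp_n/N$.}
Let $u:=|\nabla y|$, $\ell:=|\nabla\vp|$ and $d:=u-\ell$. Then $\ell\le LA/K$, so $u\ge d\ge A\ge\tau$. Moreover $\nabla z=\pm d$. Put
$$
\zeta:=\frac{\ell^2}{u^2}\le\frac{L^2}{K^2},\qquad Q:=\frac{qu^2}2,\qquad H:=1+\frac{\La A}2,
$$
and notice that $Ad=(1-\zeta)u^2/2$. By Lemma \ref{lem:F} and \eqref{eq:q}, there is $C_2$, depending only on $\rho$, such that $\Gamma:=1+C_2A$ satisfies $e^{\La\tau}\le\Gamma$ and
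\begin{equation}\label{eq:long1}
\frac Q\Gamma\le q|F|\le\Gamma Q,\qquad
\frac{\zeta Q}\Gamma-C\eta A\ell^2\le\psi_i|\bar F|\le\Gamma\zeta Q+C\eta A\ell^2 .
\end{equation}
Both $F$ and $\bar F$ have the sign $\pm$ of the half-window. By convexity of $\Psi$,
\begin{equation}\label{eq:long2}
A\nabla\Psi(z)\ge A\bigl(\Psi(z_i\pm d)-\Psi(z_i)\bigr)=\pm(1-\zeta)\frac{u^2}2\,\bar q,
\end{equation}
where $\bar q$ is the mean of $r\mapsto\psi(z_i\pm r)$ on $[0,d]$. Recall that $q$ is the mean of the same function on $[0,\tau]$.

By \eqref{eq:psi}, the ratio $\psi(z_i\pm r)/e^{\pm\La r}$ is nondecreasing in $r$ for the sign $+$ and nonincreasing for the sign $-$. We compare its averages on $[0,d]$ and on $[0,\tau]$ with respect to $e^{\pm\La r}dr$. Using
$$
\frac1d\int_0^de^{\La r}dr\ge1+\frac{\La d}2,\qquad \frac1d\int_0^de^{-\La r}dr\le\Bigl(1+\frac{\La d}2\Bigr)^{-1},
$$
we get
\begin{equation}\label{eq:long3}
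\bar q\ge qH/\Gamma\quad\text{for the sign }+,\qquad \bar q\le q\Gamma/H\quad\text{for the sign }- .
\end{equation}
The error $C\eta A\ell^2$ in \eqref{eq:long1} is of the allowed size. By \eqref{eq:long1}--\eqref{eq:long3}, the claim for the signs $+$ and $-$ thus follows respectively from
$$
\Gamma^2\le\zeta+(1-\zeta)H\qquad\text{and}\qquad\Gamma^2\Bigl(\zeta+\frac{1-\zeta}H\Bigr)\le1 .
$$
The second inequality implies the first, because a harmonic mean does not exceed the arithmetic mean. It is equivalent to $\Gamma^2(1+\zeta\La A/2)\le1+\La A/2$. Since $A\le1$, we have $\Gamma^2\le1+C_3A$ with $C_3$ depending only on $\rho$. It therefore suffices that
$$
(1+C_3)\zeta\le\tfrac12\qquad\text{and}\qquad\La\ge4C_3 .
$$
These conditions hold for $K$ large and $\eta_0$ small.
\end{proof}

\begin{lem}\label{lem:step}
We have
$$
\E\Phi(s,\hat x)-\Phi(s,x)\le\e_tD\Bigl(\sum_{i=1}^{N-R}\psi(z_i)\bigl(\vp'\vp''(s,\te_i)+C\eta\bigr)+C\eta N\Bigr).
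$$
\end{lem}

\begin{proof}
Let $v_i:=(y_i+\vp_i)/2$ for $1-R\le i\le N$, extended to $\bz$ by its two end values. This sequence is nondecreasing, and $A_\ka=|\nabla_\ka v|$. Extend $\Psi(z)$ by zero. By \eqref{eq:bdry} it vanishes outside $[1,N-R]$, so $\nabla_\ka\Psi(z)\ge0$ whenever $i\notin[1,N-R]$. Lemma \ref{lem:sum} then gives, for every $n$,
$$
\sum_{i=1}^{N-R}\sum_\pm A_\ka\nabla_\ka\Psi(z)\le0 .
$$
Each increment of $v$ appears in $\sum_{i,\pm}|\nabla_\ka v|$ with total weight $2p_n$. Hence $\sum_{i,\pm}A_\ka\le Cp_n$. We now sum the inequalities of Lemmas \ref{lem:jump} and \ref{lem:key}. The terms $\bar F_\ka$ are evaluated by Lemma \ref{lem:taylor}, and the errors are bounded using $\sum_nw_n(p_n/N)^3\le D$.
\end{proof}

\subsection{The estimate for all times}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
We shall take $\eta_0\le1/M$, so that the constants below do not depend on $M$. Since $\psi(0)=0$ and $\La'=-\lambda\La$, assumption (c) gives
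$$
\pt_sB_i=-\int_0^{(z_i)_+}\La e^{\La v}\,\frac{\pt_s\vp_i+\lambda v}{a(\vp_i+v)}\,dv\le-\psi(z_i)\bigl(\vp'\vp''(s,\te_i)+M\eta\bigr).
$$
Fix $x=x(t)$ and let $s$ run over $[s_t,s_{t+1}]$. This interval has length $\Delta:=\e_tD\le\e\delta^3$. By (a) and \eqref{eq:bdry}, $\La(z_i)_+$ varies on it by at most $2L\La\Delta\le2L\eta$, and $\vp'\vp''$ varies by at most $C\eta$. Let $\psi_i$ denote the value of $\psi(z_i)$ at $(s_{t+1},x(t))$. Then $|\psi(z_i)-\psi_i|\le C\eta(1+\psi_i)$ on the whole interval, so
$$
\Phi(s_{t+1},x(t))-\Phi(s_t,x(t))\le\Delta\Bigl(-\sum_i\psi_i\bigl(\vp'\vp''(s_{t+1},\te_i)+M\eta-C\eta\bigr)+C\eta N\Bigr).
$$
We add the estimate of Lemma \ref{lem:step} at $s=s_{t+1}$. The terms $\vp'\vp''$ cancel, and $\Phi_t:=\Phi(s_t,x(t))$ satisfies
$$
\E[\Phi_{t+1}\mid x(t)]-\Phi_t\le\eta\Delta\Bigl(-(M-C_4)\sum_i\psi_i+CN\Bigr).
$$
We fix $M:=C_4+1$. Since $\Psi\le\psi/\La$, we have $\Phi_t\le C\eta\sum_i(1+\psi_i)$. Thus, with $0<c\le1$,
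$$
\E\Phi_{t+1}\le(1-c\Delta)\,\E\Phi_t+C\eta N\Delta .
$$
As $\Phi_0=0$, induction gives $\E\Phi_t\le C\eta N$ for all $t$. We conclude by \eqref{eq:bdry} and the inequality
$$
\La\Psi(z)=e^{\La z_+}-1-\La z_+\ge e^{\La z_+/2}-2 .\qedhere
$$
\end{proof}

\subsection{The convergence results}

Both theorems are trivial when $\eta$ is bounded below by a positive constant, so we may take $\eta$ small. It is also enough to bound $G(x_i(t))$ from above. The lower bound follows by the reflection $x_i\mapsto1-x_{N+1-i}$, $\rho\mapsto\rho(1-\cdot)$, which shifts the grid $i/N$ by $1/N\le\eta$. We shall use the function
$$
g(\te):=1+2\te-\te^2,\qquad 1\le g\le2,\quad0\le g'\le2,\quad g''=-2\quad\text{on }[0,1].
$$

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $c_0:=\min\{1,\inf a\}$, $\lambda:=0$ and
$$
\vp(s,\te):=\te+\bigl(M\eta+e^{-c_0s}\bigr)g(\te).
$$
If $M\eta\le1$, then (a) holds with $L=20$, and we take the corresponding $M$. Condition (b) holds because $M\eta\ge\delta$. Since $\vp'\ge1$, we have $\vp'\vp''+M\eta\le-2e^{-c_0s}$, while $\pt_s\vp\ge-2c_0e^{-c_0s}$. This gives (c). Finally $\vp(0,\cdot)\ge1$, so Proposition \ref{prop:comp} applies to every $x(0)\in S$. The first assertion follows from
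$$
\vp(s,\te_i)\le i/N+2e^{-c_0s}+C\eta .
$$
To obtain \eqref{eq:MK}, we send the mass that $\gamma\rho^\alpha dx$ gives to $G^{-1}\bigl([\frac{i-1}N,\frac iN]\bigr)$ to the point $x_i(t)$. The cost is at most $\frac CN\sum_i|G(x_i(t))-i/N|+\frac CN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
After multiplying $\eta$ by a constant, we have $\eta\ge\sqrt\e+\omega(\delta)$. With $c$ as in Proposition \ref{prop:pde}, set
$$
\lambda(s):=C_5e^{-cs},\qquad\beta(s):=C_6M\eta\exp\Bigl(\int_0^s\lambda\Bigr),\qquad\vp:=Y+\beta g .
$$
The constants $C_5$ and $C_6$ will depend only on $\rho$ and $Y_0$. As long as $\beta\le1$, Proposition \ref{prop:pde} gives (a) with a constant $L$ independent of $M$ and $\eta$. This fixes $M$, and then $\beta\le1$ for $\eta$ small. Condition (b) and the initial inequality hold if $C_6$ is large. If also $2C_6\min Y_0'\ge1$, then
$$
\vp'\vp''+M\eta=(Y'+\beta g')(Y''-2\beta)+M\eta\le Y'Y''+2\beta|Y''| .
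$$
Since $a$ is positive, bounded and Lipschitz, for $v\ge0$ and $C_5$ large we get
\begin{align*}
a(\vp+v)(\vp'\vp''+M\eta)&\le a(Y)Y'Y''+C|Y''|(\beta+v)\\
&\le\pt_sY+\lambda(\beta+v)\le\pt_s\vp+\lambda v .
\end{align*}
This is (c). The result follows from Proposition \ref{prop:comp} and $\vp(s,\te_i)\le Y(s,i/N)+C\eta$.
\end{proof}

\begin{rem}\label{rem:gauss}
Suppose that $h$ has infinite support. Choose $R$ with $h(R)<h(0)$, and compute $\alpha$ and $D$ from $(h-h(R))_+$. In the proof of Lemma \ref{lem:jump}, the remaining part $\min\{h,h(R)\}$ of $h$ contributes at most $C\e_th(R)(1+\psi(z_i))$, because $|\hat x_i-x_i|\le\e\le\eta/\La$. This is absorbed in Lemma \ref{lem:step} if $h(R)\le D\eta$. Hence Theorems \ref{thm:main1} and \ref{thm:main2} hold with $h(R)/D$ added to $\eta$. For $h(k)=e^{-k^2/(2\sigma^2)}$ and $R=\lceil3\sigma\sqrt{\log N}\rceil$, the additional term is $O(1/N)$.
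\end{rem}

\section{The equilibria}\label{sec:eq}

\subsection{The $L^\infty$ estimate}

\begin{proof}[Proof of Theorem \ref{thm:main3}(i)]
Let $x$ be an equilibrium, $\eta:=\omega(\delta)$ and $\vp:=\te+M\eta g$, where $M\ge1$ will depend only on $\rho$. We may assume $M\eta\le1$. Suppose that $z:=\max_{1\le i\le N}(y_i-\vp_i)$ is positive. It is then attained at some $i\le N-R$, and $y_l\le\vp_l+z$ for $1-R\le l\le N$. By \eqref{eq:VF}, the monotonicity of $F$ and Lemma \ref{lem:taylor},
$$
0=b(x_i)V_i(x)\le D\bigl(\vp'\vp''(\te_i)+C\eta\bigr)\le D\eta\,(C-2M).
$$
This is impossible for $M$ large. Hence $y_i\le i/N+C\eta$, and \eqref{eq:sup} follows by reflection.

Let $(\mathcal S_\tau)_{\tau\ge0}$ be the semiflow of $\dot x=V(x)$. The points $(0,\dots,0)$ and $(1,\dots,1)$ are the least and greatest elements of $S$. Since the semiflow preserves the order, their orbits converge monotonically to equilibria $x^-$ and $x^+$, and they enclose all other orbits.

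The noise in \eqref{eq:som} is a bounded martingale difference, $V$ is Lipschitz, $\sum\e_t=\infty$ and $\sum\e_t^2<\infty$. By \cite[Propositions 4.1 and 4.2]{B}, almost surely and for every $\tau$, the algorithm in the time $\sum_{r<t}\e_r$ follows the semiflow over intervals of length $\tau$, with an error tending to zero as $t\to\infty$. Thus every limit point belongs to $\mathcal S_\tau(S)$ for all $\tau$, and so lies between $x^-$ and $x^+$. Both of these satisfy \eqref{eq:sup}, and therefore so does the limit point.
\end{proof}

\subsection{Uniqueness}

As in \cite{BFP}, we show that all equilibria are stable and conclude by an index argument. In place of log-concavity we use the magnification law to construct a positive supersolution of the linearized equation.

\begin{proof}[Proof of Theorem \ref{thm:main3}(ii)]
Constants may now depend on $\rho$ and $h$. Let $x$ be an equilibrium and $z_i:=y_i-i/N$. By \eqref{eq:sup}, the $z_i$ and the lengths of all windows are $O(1/N)$.

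\medskip
\emph{Step 1: most gaps are regular.}
Let $v_i:=(y_i+i/N)/2$ for $1\le i\le N$. Extend $v$ by its end values and $z$ by zero, and put $A_\ka:=|\nabla_\ka v|$. For $R<i\le N-R$, Lemma \ref{lem:F} gives
$$
F_\ka=\pm\tfrac12(p_n/N)^2+A_\ka\nabla_\ka z+O(N^{-3}).
$$
For these indices \eqref{eq:VF} is an equality, so $\sum_{n,\pm}w_nA_\ka\nabla_\ka z=O(N^{-3})$. We apply Lemma \ref{lem:sum} to the sequence $z^2$ and use
$$
\nabla_\ka(z^2)=2z_i\nabla_\ka z+\tfrac12(z_j-z_i)^2+\tfrac12(z_k-z_i)^2 .
$$
The indices outside $(R,N-R]$ contribute $O(N^{-3})$ in total. Hence
$$
\sum_{R<i\le N-R}\ \sum_{n,\pm}w_nA_\ka\bigl((z_j-z_i)^2+(z_k-z_i)^2\bigr)\le CN^{-3}.
$$
In this sum $A_\ka\ge1/(4N)$, and $w_{R-1}>0$. Since $j$ and $k$ are consecutive, we obtain for $N\ge4R$
\begin{equation}\label{eq:gaps}
\sum_{l=1}^{N-1}\bigl(N(y_{l+1}-y_l)-1\bigr)^2\le C .
\end{equation}

\medskip
\emph{Step 2: the linearized operator.}
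Let $1\le i\le N$. Denote by $m_\ka$ the endpoint $m_{i+n}$ or $m_{i-n-1}$, according to the sign of $\ka$. Put $d_\ka:=|x_j-x_k|$ if $1\le j,k\le N$, and $d_\ka:=0$ otherwise. Define
$$
K_i:=\frac13\sum_{n,\pm}w_n|m_\ka-x_i|^3,\qquad
\beta_i:=\frac32+\frac1{8K_i}\sum_{n,\pm}w_n|m_\ka-x_i|\,d_\ka^2 .
$$
We have $K_i>0$. Indeed, if $K_i=0$ and $i<N$, then $x_{i+1}=x_i$ and the left half-windows of $i+1$ have length zero, so $V_{i+1}=0$ forces $K_{i+1}=0$. Iterating up to $N$ gives $x_i=m_N=1$. The same argument towards the left gives $x_i=0$, a contradiction.

Since $d_\ka\le2|m_\ka-x_i|$, we have $\frac32\le\beta_i\le3$, and so $\frac12\le\alpha\beta_i\le2$. If $R<i\le N-R$ and $x_{i-R},\dots,x_{i+R}$ are equally spaced, then $\alpha\beta_i=1$ by \eqref{eq:moments}. Moreover $\beta_i$ is a continuous function of the gaps, homogeneous of degree zero, and $G'$ varies by a factor $1+O(1/N)$ across a window. Thus \eqref{eq:gaps} implies that, for every $\zeta>0$,
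\begin{equation}\label{eq:bad}
\#\{i:\ |1-\alpha\beta_i|>\zeta\}\le C(\zeta),
\end{equation}
uniformly in $N$ and in the equilibrium.

Let $u\in C^2([0,1])$ be positive, $\mathbf u:=(u(x_i))_i$ and $P:=\rho'/\rho$. We differentiate \eqref{eq:V} in the direction $\mathbf u$. An endpoint $m_\ka$ with $1\le j,k\le N$ moves with velocity
$$
\frac{u(x_j)+u(x_k)}2=u(m_\ka)+\frac{d_\ka^2}8\bigl(u''(x_i)+o(1)\bigr).
$$
The other endpoints are fixed, and assigning them the velocity $u(m_\ka)>0$ only increases the derivative. Next,
$$
\frac d{d\xi}\Bigl((\xi-x_i)\rho(\xi)u(\xi)-u(x_i)\int_{x_i}^\xi\rho\Bigr)=(\xi-x_i)\rho(\xi)\,W_i(\xi),
$$
where
\begin{align*}
W_i(\xi)&:=(Pu+u')(\xi)+\frac{u(\xi)-u(x_i)}{\xi-x_i}\\
&\phantom{:}=W_i(x_i)+(\xi-x_i)\Bigl((Pu)'(x_i)+\tfrac32u''(x_i)+o(1)\Bigr).
\end{align*}
When we integrate over the windows, the constant $W_i(x_i)$ contributes $W_i(x_i)V_i(x)=0$. Denoting by $V'(x)$ the Jacobian of $V$, we conclude that
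\begin{equation}\label{eq:lin}
(V'(x)\mathbf u)_i\le\rho(x_i)K_i\Bigl((Pu)'(x_i)+\beta_iu''(x_i)+o(1)\Bigr).
\end{equation}
Here $o(1)\to0$ as $N\to\infty$, uniformly in $i$, in $x$, and in $u$ ranging over a compact subset of $C^2$.

\medskip
\emph{Step 3: a strict supersolution.}
Given a continuous $\mu\ge1$ with $\int_0^1\mu\le2$, let
$$
u(\xi):=\rho(\xi)^{-\alpha}\Bigl(2-\alpha\int_0^\xi\rho(r)^\alpha\int_0^r\mu\ dr\Bigr).
$$
Since $\int\rho^\alpha\le1$ and $\alpha\le\frac23$, this function is positive. It solves $u''/\alpha+(Pu)'=-\mu$, and $|(Pu)'|\le C_7$ with $C_7\ge1$ depending only on $\rho$. Therefore, at the point $x_i$,
$$
(Pu)'+\beta_iu''=(1-\alpha\beta_i)(Pu)'-\alpha\beta_i\mu\le C_7|1-\alpha\beta_i|-\tfrac12\mu(x_i).
$$
Take $\zeta:=1/(4C_7)$ in \eqref{eq:bad}. The number of exceptional indices is bounded, so we can choose $\mu$ with $\mu(x_i)\ge2C_7+1$ at each of them and with a Lipschitz constant independent of $N$ and $x$. Then $u$ stays in a compact subset of $C^2$, and the last expression is at most $-\frac14$ for every $i$. By \eqref{eq:lin}, for $N\ge N_0(\rho,h)$ all components of $V'(x)\mathbf u$ are negative.

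\medskip
\emph{Step 4: conclusion.}
Take $\tau$ so small that $T=\mathrm{id}+\tau V$ has a nonnegative Jacobian. By Step 3, $T$ is a strict contraction near the equilibrium $x$ for the norm $\max_i|v_i|/u(x_i)$. Hence the equilibria are isolated, and so finite in number.

Let $\Pi$ be the nearest-point projection of $\br^N$ onto $S$. The zeros of $\mathrm{id}-T\circ\Pi$ are the equilibria, and its Brouwer degree on a large ball is $1$. For an equilibrium $x$ and $0\le r\le1$, the map $v\mapsto x+r(T(\Pi v)-x)$ takes values in $S$, so its fixed points lie in $S$. By the contraction property, $x$ is the only one in a neighborhood independent of $r$. Each equilibrium therefore has local degree $1$, and there is exactly one. Thus $x^-=x^+$, and almost sure convergence follows from the proof of (i).
\end{proof}

\appendix

\section{Failure of the law for H\"older densities}\label{app}

\begin{prop}
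For every $h$ there exist a positive probability density $\rho$, of class $C^{0,\sigma}$ for all $\sigma<1$, even integers $N_l\to\infty$, and equilibria $x^{(l)}$ with $N_l$ units such that
$$
\liminf_{l\to\infty}G\bigl(x^{(l)}_{N_l/2}\bigr)\ge\frac9{16}.
$$
In particular, their empirical measures do not converge to $\gamma\rho^\alpha dx$.
\end{prop}

\begin{proof}
If $x\in S$ and $V(x)\ge0$, then by Section \ref{sec:disc} the iterates of $T$ starting from $x$ increase to an equilibrium. It is thus enough to construct such subsolutions. Let
$$
\vp(\te):=\te+\tfrac12\te(1-\te)-\tfrac1{16},
$$
so that $\vp(0)<0$, $\vp(1)<1$, $\vp(\frac12)=\frac9{16}$, $\vp'\ge\frac12$ and $\vp'\vp''\ge-\frac32$.

We start from $\rho_0\equiv1$. Suppose that a smooth probability density $\rho_{l-1}$ with values in $[\frac12,\frac32]$ has been constructed, and let $G_{l-1}$ be the corresponding map. For a large even $N=N_l$, put
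$$
x_i:=\max\Bigl\{0,\ G_{l-1}^{-1}\Bigl(\vp\Bigl(\frac i{N+R}\Bigr)\Bigr)\Bigr\},\qquad1\le i\le N .
$$
For $N$ large, $x_i>0$ implies $i>R$, and we can apply Lemma \ref{lem:taylor} at the index $i-R$. The truncation at $0$ and the convention $m_j=1$ for $j\ge N$ only increase $V_i$. Hence the field associated with $\rho_{l-1}$ satisfies $V_i(x)\ge-C_8N^{-3}$ whenever $x_i>0$. For these indices the cell $[m_{i-1},m_i)$ contains $[x_i,x_i+c/N]$. The constants $c$ and $C_8$ depend only on $h$, although the required size of $N$ depends on $\rho_{l-1}$.

Fix $\chi\in C_c^\infty((0,c))$ with $\int\chi=0$ and $h(0)\int r\chi(r)\,dr=C_8+1$, and set
$$
\rho_l(\xi):=\rho_{l-1}(\xi)+\frac1N\sum_{j:\,x_j>0}\chi\bigl(N(\xi-x_j)\bigr).
$$
The $j$-th term adds $h(i-j)N^{-3}\int r\chi(r)\,dr\ge0$ to $V_i(x)$. So the field associated with $\rho_l$ satisfies $V_i(x)\ge N^{-3}$ whenever $x_i>0$.

The difference $\rho_l-\rho_{l-1}$ has integral zero, is bounded by $C/N_l$, and is $C$-Lipschitz. Its $C^{0,\sigma}$ norm is thus at most $CN_l^{\sigma-1}$. If the $N_l$ grow fast enough, all the $\rho_l$ take values in $[\frac12,\frac32]$, and they converge in every $C^{0,\sigma}$ to a density $\rho$ with $\|\rho-\rho_l\|_\infty\le N_l^{-3}$.

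For this density, the configuration built at step $l$ satisfies $V_i(x)\ge0$ when $x_i>0$. The same inequality is automatic when $x_i=0$. Hence there is an equilibrium $x^{(l)}\ge x$. Since $G_l\to G$ uniformly on $[0,1]$ and $\vp(\frac12)=\frac9{16}$, the claim follows.
\end{proof}

\end{document}
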